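\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ucv}{\rightrightarrows}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[prop]{Remark}

\begin{document}

\title[The vanishing discount approximation in aperiodic media]{On the vanishing discount approximation\\ for stationary ergodic and quasi-periodic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bounded viscosity solutions $u^\lambda$ of
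\[
\lambda u+H(x,Du)=c\qquad\hbox{in $\R^d$}
\]
as $\lambda\to0^+$, for Tonelli Hamiltonians that are stationary ergodic in $x$. In periodic media these functions are known to converge. We prove that this property characterizes periodicity: every other ergodic medium, in any dimension, carries a mechanical Hamiltonian for which the critical equation has a smooth bounded solution and $u^\lambda$ almost surely diverges. In dimension one, when bounded solutions exist, we prove convergence away from the endpoints of the flat part of the effective Hamiltonian, and we give an asymptotic formula at an endpoint which is a corner. For the pendulum with a generic quasi-periodic potential, the behavior at one of the two endpoints depends on the number of frequencies. The solutions converge to the limit predicted by Mather measures if there are two, oscillate forever if there are three, and converge to a different limit if there are more. The oscillation is driven by a diagonal flow on the space of affine lattices, which also governs $u^\lambda$ inside the flat part in every dimension.
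\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the limit, as $\lambda\to0^+$, of the bounded viscosity solutions $u^\lambda$ of the discounted Hamilton--Jacobi equation
\begin{equation}\label{disc}
\lambda u+H(x,Du,\omega)=c\qquad\hbox{in $\R^d$.}
\end{equation}
The Tonelli Hamiltonian $H$ is stationary with respect to an ergodic action $(\tau_x)_{x\in\R^d}$ on a probability space $(\Omega,\PP)$. We call this action the \emph{medium}. Periodic, quasi-periodic and random Hamiltonians all fit this description. The medium is \emph{periodic} if almost every $\omega$ is fixed by $d$ linearly independent translations.

In a periodic medium, with $c$ the critical value, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved that $u^\lambda$ converges to a solution of the critical equation
\begin{equation}\label{crit}
H(x,Du,\omega)=c\qquad\hbox{in $\R^d$.}
\end{equation}
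The limit is the largest subsolution with nonpositive mean under every Mather measure. We ask what remains of this selection principle without periodicity. One obstruction is well known: equation \eqref{crit} may have no bounded solution \cite{LS}. We remove it, for the moment, by assuming that
\begin{equation}\label{B}\tag{B}
\hbox{for almost every $\omega$, equation \eqref{crit} has a bounded solution.}
\end{equation}
Under \eqref{B} the functions $u^\lambda$ are equi-bounded and equi-Lipschitz, and all their cluster points solve \eqref{crit}, just as in the periodic case. Our first result says that convergence is nevertheless special to periodic media.

\begin{mainthm}\label{T1}
For an ergodic medium in dimension $d\ge1$, the following are equivalent:
\begin{itemize}
\item[(i)] the medium is periodic;
\item[(ii)] for every stationary Tonelli Hamiltonian $H$ and every $c$ satisfying \eqref{B}, the family $u^\lambda$ almost surely converges locally uniformly as $\lambda\to0^+$.
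\end{itemize}
In fact, in every nonperiodic medium there are a unit vector $P$ and a stationary potential $V$, smooth with bounded derivatives of all orders, with the following property. For $H=\frac12|p-P|^2-V$ and $c=0$, equation \eqref{crit} has a smooth, bounded, stationary solution, and the family $u^\lambda$ almost surely fails to converge.
\end{mainthm}

In dimension one we can say where convergence may fail and what happens there. Set
\[
V(x):=c-\min_pH(x,p),\qquad c_f:=\sup_x\min_pH(x,p),
\]
and write $\{p:H(x,p)\le c\}=[p^-(x),p^+(x)]$. Condition \eqref{B} gives $V\ge0$ and $\EE p^-\le0\le\EE p^+$. Up to the reflection $(x,p)\mapsto(-x,-p)$, either both inequalities are strict or $\EE p^-=0$. In the first case, let $S(y,x)$ be $\int_y^xp^+$ if $y\le x$ and $\int_y^xp^-$ if $y>x$. In the second, let
\[
s(x):=-\partial_pH(x,p^-(x))\ge0,\qquad m:=\EE[1/s].
\]
We shall see that, if $m<\infty$, then $p^-$ has a unique bounded stationary primitive $\chi$ with $\EE[\chi/s]=0$. The symbol $\ucv$ denotes locally uniform convergence.

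\begin{mainthm}\label{T2}
Let $d=1$ and assume \eqref{B}. The following holds almost surely.
\begin{itemize}
\item[\bf(I)] If $\EE p^-<0<\EE p^+$, then $\E:=\{V=0\}$ is nonempty and $u^\lambda\ucv\min_{y\in\E}S(y,\cdot)$.
\item[\bf(II)] If $\EE p^-=0$ and $c>c_f$, then $m<\infty$ and $u^\lambda\ucv\chi$.
\item[\bf(III)] If $\EE p^-=0$, $c=c_f$ and $m<\infty$, then $u^\lambda+\Theta^\lambda\ucv\chi$, where
\begin{equation}\label{Theta}
\Theta^\lambda:=\sup_{y\ge0}\,e^{-\lambda my}\Big(\chi(y)-\frac{V(y)}\lambda\Big)^+ .
\end{equation}
\end{itemize}
\end{mainthm}

In terms of the effective Hamiltonian $\overline H$, cases (I) and (II) occur when $0$ lies inside and outside the flat part $\{\overline H=\min\overline H\}$, respectively; see \cite{DS09}. Thus, under \eqref{B}, convergence can fail only at an endpoint of the flat part. There, $m<\infty$ means that $\overline H$ has a corner. Formula \eqref{Theta} is the value of a stopping problem: a trajectory drifts to the right at no cost, with mean speed $1/m$, and may halt for good at a point $y$ where $V$ is small.

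The model case is the pendulum with a quasi-periodic potential,
\begin{equation}\label{model}
H(x,p,\omega)=\tfrac12|p-P|^2-U(\omega+Ax),\qquad c=0,\qquad \omega\in\T^n .
\end{equation}
Here $n>d$ is the number of frequencies, and $Ax=(x,\beta x)$ for an $(n-d)\times d$ matrix $\beta$. We take $U$ in the class $\U$ of smooth nonnegative functions on $\T^n$ that vanish only at $0$ and satisfy $D^2U(0)>0$. Up to translations and additive constants, this is an open and dense condition on $U$. Set
\[
Q(\zeta):=\min_{r\in\R^d}\ \tfrac12\big\langle D^2U(0)\,(Ar+(0,\zeta)),\,Ar+(0,\zeta)\big\rangle,\qquad\zeta\in\R^{n-d}.
\]
Let $X$ be the space of translates of lattices of covolume one in $\R^d\times\R^{n-d}$, with its invariant probability measure $\nu$. We say that a function $f(\lambda)$ is \emph{logarithmically distributed as} $F:X\to\R$ if
\[
\lim_{\lambda_0\to0^+}\frac1{|\log\lambda_0|}\int_{\lambda_0}^1\varphi(f(\lambda))\,\frac{d\lambda}\lambda=\int_X\varphi(F)\,d\nu\qquad\hbox{for all $\varphi\in C_c(\R)$.}
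\]
For $d=1$ the flat part is $[-P^*,P^*]$, where $P^*:=\int_{\T^n}\sqrt{2U}$.

\begin{mainthm}\label{T3}
Consider \eqref{model} with $d=1$ and $P=P^*$. The following holds for almost every $\beta$. For all $U\in\U$, condition \eqref{B} holds, $m<\infty$, and $\chi$ is given by a continuous function on $\T^n$. Its value $\Delta$ at $0\in\T^n$ is nonzero for an open and dense set of $U\in\U$, and changes sign when $U(z)$ is replaced by $U(-z)$.

For every $U\in\U$ and almost every $\omega$, we have $u^\lambda\ucv\chi$ if $\Delta\le0$. If instead $\Delta>0$, then:
\begin{itemize}
\item[(a)] for $n=2$, $u^\lambda\ucv\chi-\Delta$;
\item[(b)] for $n=3$, the cluster points of $u^\lambda$ are all the functions $\chi-\theta$ with $\theta\in[0,\Delta]$, and $\chi(x)-u^\lambda(x)$ is logarithmically distributed, for each $x$, as
\[
\Psi(\Lambda):=\sup\big\{e^{-mt}(\Delta-Q(\zeta))^+\,:\,(t,\zeta)\in\Lambda,\ t>0\big\};
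\]
\item[(c)] for $n\ge4$, $u^\lambda\ucv\chi$.
\end{itemize}
\end{mainthm}

Replacing $U(z)$ by $U(-z)$ amounts to replacing $P^*$ by $-P^*$. So, for a generic potential, the alternative (a)--(c) occurs at exactly one endpoint. The formula of \cite{DFIZ}, applied on $\T^n$, predicts the limit $\chi-\Delta^+$; see Remark \ref{mather}. With three frequencies there is no limit, and with four or more the limit is not the predicted one. These phenomena occur for trigonometric polynomials and persist under perturbations of $U$. In the Appendix we deduce an example in dimension $d\ge2$ in which $u^\lambda$ is bounded and even $u^\lambda-u^\lambda(0)$ diverges.

Inside the flat part, condition \eqref{B} fails for the model \eqref{model}, and the same space $X$ describes the solutions in every dimension. Let $N$ be the stable norm of the metric $\sqrt{2U(\omega+Ax)}\,|dx|$; see Lemma \ref{norm}. The interior of the flat part consists of those $P$ for which
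\begin{equation}\label{Sigma}
\Sigma(y):=N(y)-P\cdot y>0\qquad\hbox{for all $y\ne0$.}
\end{equation}

\begin{mainthm}\label{T4}
Consider \eqref{model} with $n>d\ge1$, and let $\gamma:=(n-d)/(n+d)$. For almost every $\beta$, every $U\in\U$, every $P$ satisfying \eqref{Sigma} and almost every $\omega$, the function $\lambda^\gamma u^\lambda(0)$ is logarithmically distributed as
\[
\Phi(\Lambda):=\min\big\{\Sigma(t)+Q(\zeta)\,:\,(t,\zeta)\in\Lambda\big\}.
\]
Its lower limit as $\lambda\to0^+$ is $0$ and its upper limit is $+\infty$. Moreover, the family $u^\lambda-u^\lambda(0)$ does not converge.
\end{mainthm}

For $d=1$ and $|P|>P^*$, the critical value is positive and case (II) applies for almost every $\beta$. Theorems \ref{T2}--\ref{T4} therefore describe the one-dimensional quasi-periodic pendulum for every value of $P$.

\smallskip
The convergence theorem of \cite{DFIZ}, which followed partial results such as \cite{ISM}, uses both convexity and compactness. Ziliotto \cite{Zi} showed that convexity cannot be dropped. In the whole space, convergence was proved by Ishii and Siconolfi \cite{IS} under a condition that confines the Mather measures to a compact set; see also \cite{TZ}. Bardi and Kouhkouh \cite{BK} treated $\frac12|p|^2-f(x)$ when $f$ attains its minimum. Capuzzo Dolcetta and Davini \cite{CDD} allowed mass to escape to infinity, for compactly supported perturbations of periodic Hamiltonians in dimension one. Davini \cite{D26} recently obtained results in higher dimension for perturbations of constant sign. In these two works the escaping mass is recovered on the torus. The present paper starts from \cite{CDD}, whose division into cases we follow in Theorem \ref{T2}, and studies what happens when there is no periodic background.

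In aperiodic media, attention has gone mainly to the convergence of $\lambda u^\lambda$ and to the existence of correctors. We refer to \cite{Is} for almost periodic homogenization, to \cite{HTZ} for rates in one-dimensional quasi-periodic media, and to \cite{LS,DS09,DS11} for correctors. Cardaliaguet and Souganidis \cite{CS} obtain correctors from limits in law of $u^\lambda-u^\lambda(0)$ along subsequences. We are not aware of an earlier example of divergence for a convex stationary Hamiltonian satisfying \eqref{B}, or of an earlier limit law for $u^\lambda$ in a quasi-periodic medium.

The new mechanism is the following. In a periodic medium, the support of a Mather measure lies within bounded distance of every point. In an aperiodic one, a trajectory can only come close to it, and coming closer takes longer. The measure affects $u^\lambda$ only if, within a time of order $1/\lambda$, one can come close enough to stay for a time of order $1/\lambda$. In Theorem \ref{T3} the precision required is $\lambda^{1/2}$, and reaching it takes a time of order $\lambda^{-(n-1)/2}$. The two times balance at $n=3$.

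Several tools are borrowed. The use of diagonal flows to describe visits of a linear flow to a small target comes from homogeneous dynamics \cite{Dani,Kl,MS}. The characteristic flow in Theorem \ref{T3} is a linear flow with a rest point, of the kind studied in \cite{Ox}. Widely separated scales are a familiar source of counterexamples for discounted values. The last assertion of Theorem \ref{T4} rests on the obstruction to sublinear correctors found in \cite{LS,DS11}.

Two situations are not covered by our asymptotic formulas: endpoints with $m=\infty$ in dimension one, and the model \eqref{model} on or outside the boundary of the flat part in dimension $d\ge2$.

\smallskip
Section \ref{sec:prel} collects the assumptions and some facts on discounted equations and affine lattices. Sections \ref{sec:gen}, \ref{sec:1d}, \ref{sec:edge} and \ref{sec:flat} contain the proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}, in this order. In each of them we first examine the critical equation and then turn to the discounted one.

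\numberwithin{equation}{section}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and assumptions}
Throughout, $\Omega$ is a standard Borel space and $\tau$ is a Borel action of $\R^d$ that preserves $\PP$ and is ergodic. The stabilizer of $\omega$ is a closed subgroup of $\R^d$ which depends measurably on $\omega$ and is constant on orbits. Hence it is almost surely equal to a fixed subgroup $\Gamma$. The medium is periodic exactly when $\Gamma$ spans $\R^d$.

A measurable function $f$ is \emph{stationary} if $f(x+z,\omega)=f(x,\tau_z\omega)$. We write $\EE f$ for the expectation of $f(0,\cdot)$, and we usually omit $\omega$. A \emph{stationary Tonelli Hamiltonian} is a stationary function $H$, of class $C^2$ in $(x,p)$, such that for some constant $L$
\[
L^{-1}I\le D^2_pH\le LI,\qquad |H(x,0)|+|D_pH(x,0)|\le L,\qquad |D_xH|\le L(1+|p|^2).
\]
Solutions are understood in the viscosity sense. We write $B_r$ for the open ball of radius $r$ centered at $0$, and $C$ for constants that may change from line to line and never depend on $\lambda$.

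\subsection{Discounted Hamilton--Jacobi equations}
We use the following standard facts; see \cite{BCD,Ba}.

\begin{prop}\label{basic}
Let $H$ be a stationary Tonelli Hamiltonian, $c\in\R$ and $\lambda>0$.
\begin{itemize}
\item[(i)] A Lipschitz function is a subsolution of \eqref{disc} or \eqref{crit} if and only if it satisfies the corresponding inequality almost everywhere.
\item[(ii)] A bounded Lipschitz subsolution of \eqref{disc} lies below a bounded Lipschitz supersolution. The same holds in a bounded open set, if it holds on the boundary.
\item[(iii)] Equation \eqref{disc} has a unique bounded solution $u^\lambda$. It is stationary, continuous in $\lambda$, and Lipschitz in $x$ with a constant independent of $\lambda$ and $\omega$.
\item[(iv)] If $H=\frac12|p-P|^2-V$ and $c=0$, then
\begin{equation}\label{control}
u^\lambda(x)=\inf_{\xi(0)=x}\int_0^\infty e^{-\lambda t}\Big(\tfrac12|\dot\xi|^2-P\cdot\dot\xi+V(\xi)\Big)dt,
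\end{equation}
the infimum being over Lipschitz curves $\xi:[0,\infty)\to\R^d$.
\end{itemize}
\end{prop}

By (i) we always have
\begin{equation}\label{obstacle}
\lambda u^\lambda(x)\le c-\min_pH(x,p).
\end{equation}
If $v$ is a bounded solution of \eqref{crit}, then (ii) gives
\begin{equation}\label{bounds}
v-\|v\|_\infty\le u^\lambda\le v+\|v\|_\infty .
\end{equation}

\subsection{Affine lattices}\label{sec:lat}
Consider the model \eqref{model} and put $V(x):=U(\omega+Ax)$. For almost every $\beta$, the action $\omega\mapsto\omega+Ax$ is minimal and ergodic for Lebesgue measure. We only consider such $\beta$. Write $\omega=(\omega_1,\omega_2)$ with $\omega_1\in\T^d$, and define
\[
\Lambda_{\beta,\omega}:=\{(t,\zeta)\in\R^d\times\R^{n-d}\,:\,\omega+At=(0,\zeta)\ \hbox{mod $\Z^n$}\}\in X.
\]
For $(t,\zeta)\in\Lambda_{\beta,\omega}$ we have $V(t+r)=U(Ar+(0,\zeta))$. Since $U(z)\ge\dist(z,\Z^n)^2/C$, Taylor's formula at $0$ gives the following two facts.
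\begin{itemize}
\item[(L1)] If $V(y)\le1/C$, there is $(t,\zeta)\in\Lambda_{\beta,\omega}$ with $|y-t|\le C\sqrt{V(y)}$ and $Q(\zeta)\le(1+C\sqrt{V(y)})V(y)$.
\item[(L2)] If $(t,\zeta)\in\Lambda_{\beta,\omega}$ and $|\zeta|\le1/C$, there is $y$ with $|y-t|\le C|\zeta|$ and $V(y)\le(1+C|\zeta|)Q(\zeta)$.
\end{itemize}
Let $a_\theta(t,\zeta):=(e^{-\theta/d}t,e^{\theta/(n-d)}\zeta)$. The next lemma is standard in homogeneous dynamics, cf. \cite{Kl}. We recall the argument.

\begin{lemma}\label{equi}
For almost every $(\beta,\omega)$, and every bounded Borel function $f$ on $X$ which is continuous $\nu$-almost everywhere,
\[
\lim_{T\to\infty}\frac1T\int_0^Tf(a_\theta\Lambda_{\beta,\omega})\,d\theta=\int_Xf\,d\nu .
\]
In particular, $a_\theta\Lambda_{\beta,\omega}$ visits every nonempty open set at arbitrarily large times.
\end{lemma}

\begin{proof}
The group $G=SL_n(\R)\ltimes\R^n$ acts transitively on $X$ and preserves $\nu$. Let $G^+$ and $G^-$ consist of the maps
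\[
(t,\zeta)\mapsto(t,\zeta+\beta t+\eta)\qquad\hbox{and}\qquad(t,\zeta)\mapsto(t+\beta'\zeta+\eta',\zeta),
\]
respectively, and let $G^0$ consist of the block diagonal matrices in $SL_n(\R)$. For $g\in G^\pm$, the conjugate $a_\theta ga_{-\theta}$ tends to the identity as $\theta\to\mp\infty$. By Mautner's lemma, a function in $L^2(\nu)$ invariant under $a_\theta$ is invariant under $G^+$ and $G^-$. These groups generate $G$, so the flow is ergodic.

Call $\Lambda$ generic if the time averages along its forward orbit converge to $\int f\,d\nu$ for all $f\in C_c(X)$. By Birkhoff's theorem, almost every $\Lambda$ is generic. The set of generic points is invariant under $G^-$, which produces asymptotic orbits, and under $G^0$, which commutes with the flow and preserves $\nu$. The product map $G^0\times G^-\times G^+\to G$ is a diffeomorphism onto an open set. Hence, for each fixed $\Lambda_0\in X$, the point $g\Lambda_0$ is generic for almost every $g\in G^+$.

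For $\Lambda_0=(\Z^d-\omega_1)\times\Z^{n-d}$ and $\eta=\omega_2$ we have $g\Lambda_0=\Lambda_{\beta,\omega}$. By Fubini's theorem, $\Lambda_{\beta,\omega}$ is generic for almost every $(\beta,\omega)$. Since $\nu$ is a probability measure, the convergence extends to the functions in the statement.
\end{proof}

\section{General nonperiodic media}\label{sec:gen}

In a periodic medium, $H$ is almost surely periodic with respect to a lattice of full rank, and \eqref{B} forces $c$ to be its critical value. So the implication (i)$\Rightarrow$(ii) of Theorem \ref{T1} is the theorem of \cite{DFIZ}. In this section we assume that the medium is not periodic and prove the last assertion of Theorem \ref{T1}.

\subsection{The critical equation}
Let $\pi$ be the orthogonal projection onto $\Gamma^\perp$, which has dimension $k\ge1$. A random set $Y\subset\Gamma^\perp$ is called stationary if $Y(\tau_x\omega)=Y(\omega)-\pi x$.

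\begin{lemma}\label{net}
For every $\ell>0$ there is a stationary random set $Y\subset\Gamma^\perp$ whose points are at mutual distance at least $\ell$, and such that every point of $\Gamma^\perp$ is within distance $\ell$ of $Y$.
\end{lemma}

\begin{proof}
Choose $r_0$ such that every point of the span of $\Gamma$ is within distance $r_0$ of $\Gamma$. By Kechris' theorem on lacunary sections \cite{Ke}, there is a Borel set $\mathcal C\subset\Omega$ which meets every orbit and has the following property: if $\omega\in\mathcal C$, $\tau_x\omega\in\mathcal C$ and $|x|\le\ell+r_0$, then $\tau_x\omega=\omega$. The set $Y^0:=\{\pi x:\tau_x\omega\in\mathcal C\}$ is stationary and nonempty. Its points are at mutual distance at least $\ell$, because $\{x:\tau_x\omega\in\mathcal C\}$ is invariant under $\Gamma$.

Let $(q_i)_{i\ge1}$ be dense in $\Gamma^\perp$. Obtain $Y^i$ from $Y^{i-1}$ by adding the points of $Y^0+q_i$ which are at distance at least $\ell$ from $Y^{i-1}$. The union $Y$ of these sets has the required properties.
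\end{proof}

Our potential will depend on $\pi x$ only, and $P$ will lie in $\Gamma^\perp$. By uniqueness, $u^\lambda$ then depends on $\pi x$ only. We therefore work in $\Gamma^\perp=\R^k$, and write $x=(x_1,x')$. The variable $x'$ is absent if $k=1$.

Let $N_1$ be a large number, to be fixed below, and set
\[
N_{j+1}:=N_j^5,\qquad\ell_j:=N_j^6,\qquad\eps_j:=N_j^{-4},\qquad r_j:=N_j^{10}.
\]
Let $Y_j$ be given by Lemma \ref{net} with $\ell=\ell_j$. To each $z\in Y_j$ we attach the \emph{wall of generation $j$}
\[
W_z:=\{x\,:\,|x_1-z_1|\le1,\ |x'-z'|\le\ell_j/8\}.
\]
A wall is \emph{active} if it meets no wall of a later generation. Active walls are pairwise disjoint, hence they form a locally finite family.

Fix a smooth odd function $f$ with support in $(-1,1)$, such that $|f|\le1$, $f'\le1$, and $f(t)=t$ for $|t|\le1/2$. Fix also a smooth function $\psi:\R^{k-1}\to[0,1]$ with support in $B_1$ and equal to $1$ on $B_{1/2}$. Define
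\[
\chi(x):=(1-\eps_j)\,f(x_1-z_1)\,\psi\big(8(x'-z')/\ell_j\big)
\]
on each active wall $W_z$ of generation $j$, and $\chi:=0$ elsewhere. This function is smooth and stationary, $|\chi|\le1$, and its derivatives are bounded independently of $N_1$. Set
\[
P:=e_1,\qquad b:=e_1-D\chi,\qquad V:=\tfrac12|b|^2 .
\]
Then $\chi$ solves $\frac12|D\chi-P|^2-V=0$, which is the critical equation with $c=0$.

\begin{lemma}\label{flow}
We have $b=e_1$ outside the active walls, and $b_1\ge\eps_j$ on an active wall of generation $j$. An integral curve of $b$ which enters an active wall leaves it with the same coordinate $x'$.
\end{lemma}

\begin{proof}
The first assertions follow from $f'\psi\le1$. Since $b=e_1$ near the lateral boundary of $W_z$, an integral curve crosses $W_z$ from one face to the other. It is a graph over $x_1$ which solves $dx'/dx_1=b'/b_1$. The right-hand side is odd in $x_1-z_1$, so the solution is even in $x_1-z_1$.
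\end{proof}

\begin{lemma}\label{events}
Almost surely, for all large $j$, no wall of a generation later than $j$ meets $B_{r_j}$. With positive probability, there are infinitely many $j$ for which
\begin{equation}\label{Aj}
|z-(\ell_j/16)e_1|\le\ell_j/32\qquad\hbox{for some $z\in Y_j$.}
\end{equation}
\end{lemma}

\begin{proof}
By stationarity, the probability that a given point lies in a stationary set is the expected fraction of a large ball covered by that set. For $i>j$, the $r_j$-neighborhood of a wall of generation $i$ has volume at most $Cr_j\ell_i^{k-1}$, and $Y_i$ has at most $C\ell_i^{-k}$ points per unit volume. So a wall of generation later than $j$ meets $B_{r_j}$ with probability at most $C\sum_{i>j}r_j/\ell_i\le CN_j^{-20}$. The Borel--Cantelli lemma gives the first assertion.

The balls of radius $\ell_j$ centered in $Y_j$ cover the space, and those of radius $\ell_j/32$ are disjoint. Hence \eqref{Aj} has probability at least $32^{-k}$, and Fatou's lemma gives the second assertion.
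\end{proof}

\subsection{Asymptotic analysis}
The integrand in \eqref{control} can be rewritten by means of the identity
\[
\tfrac12|\dot\xi|^2-P\cdot\dot\xi+V(\xi)=\tfrac12|\dot\xi-b(\xi)|^2-\tfrac d{dt}\chi(\xi).
\]
An integration by parts shows that $w^\lambda:=u^\lambda-\chi$ satisfies
\begin{equation}\label{wcontrol}
w^\lambda(0)=\inf_{\xi(0)=0}\int_0^\infty e^{-\lambda t}\Big(\tfrac12|\dot\xi-b(\xi)|^2-\lambda\chi(\xi)\Big)dt .
\end{equation}
In the next two propositions, $\omega$ satisfies the first assertion of Lemma \ref{events}.

\begin{prop}\label{low}
Let $\lambda_j:=N_j^{-7}$. Then $w^{\lambda_j}(0)\le-\frac12+o(1)$ along the indices $j$ for which \eqref{Aj} holds.
\end{prop}

\begin{proof}
Let $j$ be large and let $z$ be as in \eqref{Aj}. The wall $W_z$ lies in $B_{r_j}$, so it is active. Let $\xi$ be the integral curve of $b$ issuing from $0$. By Lemma \ref{flow}, its coordinate $\xi'$ has a constant value $x_0'$ whenever it is outside the active walls. As long as $\xi$ has met only active walls of generation earlier than $j$, we thus have
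\[
|\xi'|\le|x_0'|+\ell_{j-1}/4\le\ell_j/32 .
\]
It follows that, until $\xi_1=z_1-1$, the curve stays in $B_{r_j}$ and within distance $\ell_j/4$ of $z$. In that region $W_z$ is the only wall of generation $j$ or later.

The curve therefore enters $W_z$ at a point where $|x'-z'|\le\ell_j/16$, that is, where the cutoff $\psi$ equals $1$. It then moves straight to a point $y$ with $y_1=z_1+1/2$, which it reaches at a time
\[
t_j\le\ell_j/\eps_{j-1}+2/\eps_j\le CN_j^{34/5}.
\]
At that point $b(y)=\eps_je_1$ and $\chi(y)=(1-\eps_j)/2$. Using in \eqref{wcontrol} the curve that follows $\xi$ up to time $t_j$ and then rests at $y$, we get
\[
w^{\lambda_j}(0)\le\lambda_jt_j+e^{-\lambda_jt_j}\Big(\frac{\eps_j^2}{2\lambda_j}-\frac{1-\eps_j}2\Big).
\]
Both $\lambda_jt_j$ and $\eps_j^2/\lambda_j=1/N_j$ tend to $0$.
\end{proof}

\begin{prop}\label{high}
Let $\lambda_j':=N_j^{-9}$. If $N_1$ is large enough, then $w^{\lambda'_j}(0)\ge-\frac1{10}-o(1)$.
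\end{prop}

\begin{proof}
For each $i$, choose a smooth function $h_i$ with support in $[-\ell_i/8,\ell_i/8]$, such that $h_i'=-1/\eps_i$ on $[-1,1]$ and
\[
|h_i|\le2/\eps_i,\qquad-1/\eps_i\le h_i'\le C/(\eps_i\ell_i).
\]
For each active wall $W_z$ of generation $i$, put
\[
g_z(x):=h_i(x_1-z_1)\,\psi\big(4(x'-z')/\ell_i\big).
\]
Within one generation these functions have disjoint supports. Both $\partial_1g_z$ and $|D_{x'}g_z|$ are at most $C/(\eps_i\ell_i)=CN_i^{-2}$. Recall that $b$ is bounded and $b_1>0$. On $W_z$ we have $b_1\partial_1g_z\le-1$, by Lemma \ref{flow}. Hence
\[
b\cdot Dg_z\le CN_i^{-2}-\mathbf 1_{W_z}.
\]
Let $g$ be the sum of the $g_z$ over the active walls of generation at most $j$. Then $|g|+|Dg|\le CN_j^4$. For large $j$, the function $\chi$ vanishes in $B_{r_j}$ outside these walls. Thus
\begin{equation}\label{gineq}
\chi+b\cdot Dg\le C\sum_iN_i^{-2}\le\tfrac1{20}\qquad\hbox{in $B_{r_j}$,}
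\end{equation}
where the last inequality fixes $N_1$.

Write $\lambda=\lambda_j'$. Let $\xi$ be a curve with nonpositive cost in \eqref{wcontrol}, and put $a:=\dot\xi-b(\xi)$. Then $\int_0^\infty e^{-\lambda t}|a|^2dt\le2$, so that
\[
|\xi(t)|\le Ct+\sqrt{2te^{\lambda t}}\le C/\lambda<r_j\qquad\hbox{for $0\le t\le3/\lambda$.}
\]
On this time interval, \eqref{gineq} gives
\[
\tfrac12|a|^2-\lambda\chi\ge\tfrac12|a|^2+\lambda\tfrac d{dt}g(\xi)-\lambda a\cdot Dg-\tfrac\lambda{20}\ge\lambda\tfrac d{dt}g(\xi)-\tfrac{\lambda^2}2|Dg|^2-\tfrac\lambda{20}.
\]
The times $t>3/\lambda$ contribute at least $-e^{-3}$ to the cost. The cost of $\xi$ is therefore at least
\[
-2\lambda\|g\|_\infty-\tfrac\lambda2\|Dg\|_\infty^2-\tfrac1{20}-e^{-3}\ge-\tfrac1{10}-C/N_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{events} and the two propositions, $u^\lambda(0)$ has no limit with positive probability. The set of $\omega$ for which $u^\lambda$ converges locally uniformly is invariant under $\tau$. By ergodicity it has probability zero.
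\end{proof}

\section{The 1d case}\label{sec:1d}

In this section $d=1$ and \eqref{B} holds. Recall that $V=c-\min_pH$.

\subsection{The critical equation}
A bounded solution $v$ of \eqref{crit} satisfies $p^-\le v'\le p^+$ almost everywhere. Hence $V\ge0$, and the ergodic theorem gives $\EE p^-\le0\le\EE p^+$. The next lemma is the familiar fact, also used in \cite{CDD}, that the derivative of a solution can only jump downwards.

\begin{lemma}\label{branches}
Let $\lambda\ge0$, and let $u$ be a Lipschitz solution of $\lambda u+H(x,u')=c$. Let $J$ be an open interval on which $\lambda u<V$, and denote by $\pi^-(x)<\pi^+(x)$ the two roots of $H(x,p)=c-\lambda u(x)$. There is $x_0\in[\inf J,\sup J]$ such that, in $J$, we have $u'=\pi^+$ to the left of $x_0$ and $u'=\pi^-$ to the right of $x_0$.
\end{lemma}

\begin{proof}
The functions $\pi^\pm$ are continuous. Let $\varphi$ be a primitive of $(\pi^-+\pi^+)/2$. Since $\lambda u+H(x,\varphi')<c$, the function $u-\varphi$ has no local minimum in $J$. So it increases up to some $x_0$ and decreases afterwards. The assertion follows, because $u'\in\{\pi^-,\pi^+\}$ almost everywhere.
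\end{proof}

\begin{lemma}\label{corrector}
If $\EE p^-=0$, then $p^-$ has a stationary primitive, bounded by a deterministic constant and unique up to an additive constant. If moreover $m<\infty$, then almost surely $V>0$ on $\R$.
\end{lemma}

\begin{proof}
Set $\chi_0(x):=-\sup_{y\ge x}\int_x^yp^-$. This function is stationary. If $v$ is a bounded solution, then $-2\|v\|_\infty\le\chi_0\le0$. So $\|\chi_0\|_\infty$ is finite, and it is almost surely constant by ergodicity. For $x<y$ we have $\chi_0(y)-\chi_0(x)\ge\int_x^yp^-$. Both sides have zero expectation, hence they are equal. Uniqueness follows from ergodicity.

For the last assertion, let $K(x,q):=H(x,p^-(x)+q)-c$. Then
\begin{equation}\label{K}
-sq+\frac{q^2}{2L}\le K(x,q)\le-sq+\frac{Lq^2}2,\qquad\min_qK(x,q)=-V(x),
\end{equation}
so that $s^2/(2L)\le V\le Ls^2/2$. By the implicit function theorem, $V$ is of class $C^2$. Near a zero $x_0$ of $V$ we would thus have $s\le C|x-x_0|$. This is impossible, since $m<\infty$ implies that $1/s$ is almost surely locally integrable.
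\end{proof}

\subsection{Asymptotic analysis}

\begin{proof}[Proof of Theorem \ref{T2}, case {\rm(I)}]
If $\E$ were empty, Lemma \ref{branches} would show that a bounded solution of \eqref{crit} has derivative $p^+$ near $-\infty$ or $p^-$ near $+\infty$. Both possibilities contradict the ergodic theorem. The same theorem shows that $S(y,x)\to+\infty$ as $|y|\to\infty$. Hence $u^0:=\min_{y\in\E}S(y,\cdot)$ is well defined. It is a subsolution of \eqref{crit}, and $u^0\le0$ on $\E$.

By \eqref{obstacle}, every cluster point $u$ of $u^\lambda$ is nonpositive on $\E$. Since $p^-\le u'\le p^+$, we obtain $u\le u^0$.

For the opposite inequality, fix a compact interval $J$. Take $M$ so large that the subsolution $v:=\min\{u^0,M-S(\cdot,0)\}$ equals $u^0$ on $J$. By \eqref{bounds}, there is $R$ such that $J\subset(-R,R)$ and $v(\pm R)\le u^\lambda(\pm R)-1$ for all $\lambda$. Choose $z\in C^1$ with $H(x,z')=c-V$ and $z\le-1$ on $[-R,R]$. For small $\eta>0$, the function $v_\eta:=(1-\eta)v+\eta z$ satisfies $v_\eta(\pm R)\le u^\lambda(\pm R)$ and, by convexity,
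\[
H(x,v_\eta')\le c-\eta V\qquad\hbox{almost everywhere.}
\]
The compact set $\{v_\eta\ge0\}\cap[-R,R]$ does not meet $\E$. Thus $\lambda v_\eta\le\eta V$ on $[-R,R]$ for small $\lambda$, and $v_\eta$ is a subsolution of \eqref{disc} there. By comparison, $u^\lambda\ge v_\eta$ on $J$. We conclude by letting $\lambda\to0^+$ and then $\eta\to0^+$.
\end{proof}

We treat cases (II) and (III) together. If $c>c_f$, then $V$ and $s$ are bounded away from zero. So $m<\infty$, and $\Theta^\lambda=0$ for small $\lambda$. It is therefore enough to prove that $u^\lambda+\Theta^\lambda\ucv\chi$ whenever $\EE p^-=0$ and $m<\infty$. Put
\[
T(y):=\int_0^y\frac{dx}{s(x)}.
\]
By the ergodic theorem, $T(y)=my+o(y)$ as $y\to+\infty$. Hence, almost surely,
\begin{equation}\label{time}
\sup_{y\ge0}\big|e^{-\lambda T(y)}-e^{-\lambda my}\big|\to0\qquad\hbox{as $\lambda\to0^+$.}
\end{equation}

\begin{lemma}\label{abel}
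If $f$ is bounded and stationary and $\EE[f/s]=0$, then almost surely
\[
\sup_{y\ge0}\Big|\int_0^y\lambda e^{-\lambda T}f\,dT\Big|\to0\qquad\hbox{as $\lambda\to0^+$.}
\]
\end{lemma}

\begin{proof}
By the ergodic theorem, for every $\delta>0$ there is $C_\delta$ such that $|\int_0^yf\,dT|\le\delta T(y)+C_\delta$ for all $y\ge0$. An integration by parts bounds the supremum by $2\delta+2\lambda C_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, cases {\rm(II)} and {\rm(III)}]
Write $u=u^\lambda$ and $w=u-\chi$. By \eqref{bounds} we have $|u|\le2\|\chi\|_\infty$. Moreover $K(x,w')=-\lambda u$ almost everywhere. By \eqref{K}, the function $r:=w'-\lambda u/s$ satisfies
\begin{equation}\label{r}
0\le r\le\frac{L|w'|^2}{2s}.
\end{equation}
Integrating the derivative of $e^{-\lambda T}w$ and applying Lemma \ref{abel} to $\chi$, we find
\begin{equation}\label{identity}
w(0)=e^{-\lambda T(y)}w(y)-\int_0^ye^{-\lambda T}r\,dx+o(1),\qquad\hbox{uniformly in $y\ge0$.}
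\end{equation}

\smallskip\noindent{\bf Step 1: the upper bound.}
By \eqref{obstacle} we have $w(y)\le V(y)/\lambda-\chi(y)$. We insert this in \eqref{identity} and use $r\ge0$. Letting $y\to\infty$ in \eqref{identity} also gives $w(0)\le o(1)$. In view of \eqref{time}, we obtain $w(0)\le-\Theta^\lambda+o(1)$.

\smallskip\noindent{\bf Step 2: the branch of the solution.}
Let $(x_*,y_*)$ be the largest open interval containing $0$ on which $\lambda u<V$. Since $V>0$ and $u$ is bounded, $x_*\to-\infty$ and $y_*\to+\infty$ as $\lambda\to0^+$. Let $x_0$ be the point given by Lemma \ref{branches} for this interval. We claim that $x_0\to-\infty$.

Fix $M>0$. Since $p^+>p^-$, we have $\EE p^+>0$. So there is $R>M$ with $\int_{-R}^{-M}p^+>4\|\chi\|_\infty$. As $\lambda\to0^+$, the root $\pi^+$ converges to $p^+$ uniformly on $[-R,-M]$. If $x_0\ge-M$ for some small $\lambda$, then $u(-M)-u(-R)>4\|\chi\|_\infty$, which is impossible. This proves the claim.

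\smallskip\noindent{\bf Step 3: the error term.}
On $(x_0,y_*)$, the derivative $q=w'$ is the smaller root of $K(x,q)=-\lambda u$. If $u\le0$, then $q\le0$, and \eqref{K} gives $s|q|\le\lambda|u|$. If $u>0$, then $0<q\le q_0$, where $q_0\le Ls$ is the minimum point of $K(x,\cdot)$. By convexity $K(x,q)\le-Vq/q_0$, so that $q\le\lambda uq_0/V\le2L^2\lambda u/s$. In both cases $|w'|\le C\lambda/s$. It follows that $w-w(0)\ucv0$ and, by \eqref{r}, that
\[
r\le C\,\frac\lambda s\,\min\Big\{1,\frac\lambda{s^2}\Big\}\qquad\hbox{on $(x_0,y_*)$.}
\]
For rational $\delta>0$, put $f_\delta:=\min\{1,\delta/s^2\}$. Applying Lemma \ref{abel} to $f_\delta-\EE[f_\delta/s]/m$, we get
\[
\limsup_{\lambda\to0^+}\int_0^{y_*}e^{-\lambda T}r\,dx\le\frac Cm\,\EE[f_\delta/s].
\]
The right-hand side tends to $0$ with $\delta$, by dominated convergence.

\smallskip\noindent{\bf Step 4: the lower bound.}
If $y_*=\infty$, we let $y\to\infty$ in \eqref{identity} and obtain $w(0)=o(1)$. If $y_*<\infty$, then $w(y_*)=V(y_*)/\lambda-\chi(y_*)$, and we take $y=y_*$. In both cases, Step 3 and \eqref{time} give $w(0)\ge-\Theta^\lambda-o(1)$. Together with Step 1 and $w-w(0)\ucv0$, this proves the assertion.
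\end{proof}

\section{Quasi-periodic potentials: the endpoints of the flat part}\label{sec:edge}

We consider \eqref{model} with $d=1$ and $P=P^*$, and put $\alpha:=(1,\beta)\in\R^n$. Stationary functions are now regarded as functions on $\T^n$. We have
\[
s=\sqrt{2U},\qquad p^-=P^*-s,\qquad\EE p^-=0,\qquad c=c_f=0 .
\]
Since $1/s\le C/|z|$ near $z=0$ and $n\ge2$, the constant $m=\int_{\T^n}1/s$ is finite. We give $\U$ the $C^\infty$ topology.

\subsection{The critical equation}

\begin{prop}\label{qpcorr}
For almost every $\beta$ and every $U\in\U$, there is a unique $\chi\in C(\T^n)$ such that
\[
\alpha\cdot\nabla\chi=P^*-s,\qquad\int_{\T^n}\chi/s=0 .
\]
The number $\Delta=\chi(0)$ depends continuously on $U$. It changes sign when $U(z)$ is replaced by $U(-z)$, and it is nonzero on a dense subset of $\U$.
\end{prop}

\begin{proof}
Away from $0$ the function $s$ is smooth, with $|D^js(z)|\le C_j|z|^{1-j}$. Decompose $s$ by a dyadic partition of unity around $0$. The piece at scale $\varrho$ has $k$-th Fourier coefficient at most $C\varrho^{n+1}\min\{1,(\varrho|k|)^{-n-2}\}$. Summing over the scales, we get
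\[
|\hat s(k)|\le C|k|^{-n-1},
\]
with $C$ locally uniform in $U$.

Fix $\sigma\in(n/(n+1),1)$. The integral of $|k\cdot\alpha|^{-\sigma}$, for $\beta$ in a fixed ball, is bounded uniformly in $k\in\Z^n\setminus\{0\}$. Hence $\sum_{k\ne0}(|k|^{-n-1}/|k\cdot\alpha|)^\sigma$ is finite for almost every $\beta$. For such $\beta$ the same series converges with $\sigma=1$. The Fourier series solving $\alpha\cdot\nabla\chi=P^*-s$ then converges absolutely, locally uniformly in $U$. This gives existence and uniqueness, and also the continuity of $\Delta$ by dominated convergence. Under the reflection of $U$, the function $\chi(z)$ is replaced by $-\chi(-z)$.

To prove density, suppose $\Delta=0$. Let $g$ be smooth and zero near $0$, and put $s_t:=s-t\,\alpha\cdot\nabla g$. For small $t$, the potential $U_t:=s_t^2/2$ belongs to $\U$ and has the same $P^*$. The corresponding solution which vanishes at $0$ is $\chi+tg$. So $\Delta(U_t)=0$ if and only if $I(t):=\int_{\T^n}(\chi+tg)/s_t$ vanishes. We compute
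\[
I'(0)=\int_{\T^n}g\,\Big(\frac1s-\alpha\cdot\nabla\frac\chi{s^2}\Big).
\]
If this were zero for all $g$, then $\chi/s^2$ would have derivative $1/s$ along every orbit that avoids $0$, and would tend to $+\infty$ along it. This is impossible, because the orbit returns at arbitrarily large times to the set $\{s\ge\frac12\max s\}$, on which $\chi/s^2$ is bounded. So $I'(0)\ne0$ for some $g$, and $\Delta(U_t)\ne0$ for small $t\ne0$.
\end{proof}

For every $\omega$, the function $x\mapsto\chi(\omega+x\alpha)$ is a bounded $C^1$ solution of \eqref{crit}. Thus \eqref{B} holds. Trigonometric polynomials are dense in $\U$: approximate $U$, move the minimum point to $0$ and subtract the minimum value. So some of them satisfy $\Delta>0$.

\begin{oss}\label{mather}
Let us see what the formula of \cite{DFIZ} gives on $\T^n$. A continuous subsolution $v$ satisfies $\alpha\cdot\nabla v\ge P^*-s$, and both sides have zero mean. So $v-\chi$ is constant.

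The Lagrangian is $\frac12(q+s)^2+q\,\alpha\cdot\nabla\chi$. A closed probability measure on $\T^n\times\R$ is therefore minimizing exactly when it is carried by the graph $q=-s$. For such a measure, with projection $\mu$, being closed means that $s\mu$ is invariant under the linear flow, hence a multiple of Lebesgue measure. So the projected Mather measures are the convex combinations of $\delta_0$ and $dz/(ms)$. The largest continuous subsolution with nonpositive mean under all of them is $\chi-\Delta^+$.
\end{oss}

\subsection{Asymptotic analysis}

\begin{proof}[Proof of Theorem \ref{T3}]
The assertions on $\chi$ and $\Delta$ are contained in Proposition \ref{qpcorr}. By Theorem \ref{T2}, it remains to study $\Theta^\lambda$. Write $\Lambda=\Lambda_{\beta,\omega}$, with $\omega\ne0$. We claim that
\begin{equation}\label{reduction}
\Theta^\lambda=\sup_{(t,\zeta)\in\Lambda,\ t>0}e^{-\lambda mt}\Big(\Delta-\frac{Q(\zeta)}\lambda\Big)^++o(1).
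\end{equation}
Indeed, a point $y$ contributes to \eqref{Theta} only if $V(y)\le C\lambda$, and a point $(t,\zeta)$ contributes to \eqref{reduction} only if $|\zeta|\le C\sqrt\lambda$. By (L1) and (L2), each point of one kind has a partner of the other kind, with $|y-t|\le C\sqrt\lambda$, whose value of $V/\lambda$ or $Q/\lambda$ exceeds its own by at most $C\sqrt\lambda$. At all these points $\chi(\omega+y\alpha)=\Delta+o(1)$, by continuity. Finally, $0\notin\Lambda$, so for small $\lambda$ the conditions $y\ge0$ and $t>0$ agree for partners. This proves \eqref{reduction}.

If $\Delta\le0$, we get $\Theta^\lambda\to0$. Assume from now on that $\Delta>0$. Then $0\le\Theta^\lambda\le\Delta+o(1)$.

\smallskip\noindent{\bf The case $n=2$.}
For almost every $\beta$, the denominators of its continued fraction satisfy $q_{i+1}\le q_i^{5/4}$ for large $i$. Any $q_i$ consecutive multiples of $\beta$ are $(2/q_i)$-dense modulo $1$. Take the largest $q_i\le\lambda^{-3/4}$, so that $q_i\ge\lambda^{-3/5}$. We find $(t,\zeta)\in\Lambda$ with $0<t\le\lambda^{-3/4}$ and $|\zeta|\le2\lambda^{3/5}$. By \eqref{reduction}, $\Theta^\lambda\to\Delta$.

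\smallskip\noindent{\bf The case $n\ge4$.}
Fix $\omega_1$, and let $t>0$ belong to $\Z-\omega_1$. As $\omega_2$ varies, the corresponding $\zeta$ is uniformly distributed modulo $\Z^{n-1}$. The probability that it has a representative with $|\zeta|\le(1+t)^{-2/5}$ is at most $C(1+t)^{-6/5}$. By the Borel--Cantelli lemma, for almost every $\omega$ there is $\kappa>0$ such that
\[
|\zeta|\ge\kappa(1+t)^{-2/5}\qquad\hbox{for all $(t,\zeta)\in\Lambda$ with $t>0$.}
\]
A nonzero term in \eqref{reduction} therefore has $1+t\ge\lambda^{-5/4}/C$. Hence $\Theta^\lambda\to0$.

\smallskip\noindent{\bf The case $n=3$.}
The map $(t,\zeta)\mapsto(\lambda t,\lambda^{-1/2}\zeta)$ is now $a_\theta$, with $\theta=|\log\lambda|$. So \eqref{reduction} reads
\[
\Theta^\lambda=\Psi(a_{|\log\lambda|}\Lambda)+o(1).
\]
The function $\Psi$ is bounded. The points with $t>M$ contribute at most $\Delta e^{-mM}$ to it, and the other contributing points lie in a bounded set. Hence $\Psi$ is continuous at every affine lattice which misses the plane $\{t=0\}$, and so $\nu$-almost everywhere. Lemma \ref{equi} gives the logarithmic distribution.

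The affine lattices which miss the compact set $\{0\le t\le M,\ Q(\zeta)\le\Delta\}$ form a nonempty open set, on which $\Psi\le\Delta e^{-mM}$. Those having a point close to the origin with $t>0$ form a nonempty open set, on which $\Psi$ is close to $\Delta$. By Lemma \ref{equi}, the lower and upper limits of $\Theta^\lambda$ are $0$ and $\Delta$. Since $u^\lambda$ is continuous in $\lambda$, every $\chi-\theta$ with $0\le\theta\le\Delta$ is a cluster point.
\end{proof}

\section{Quasi-periodic potentials: the interior of the flat part}\label{sec:flat}

We now consider \eqref{model} in any dimension, with $V(x)=U(\omega+Ax)$.

\subsection{The critical equation}
For $\delta\in\R$, define the pseudodistance
\[
\rho_\delta(x,y):=\inf\Big\{\int_0^1\sqrt{2(V(\xi)+\delta)^+}\,|\dot\xi|\,dt\ :\ \xi(0)=x,\ \xi(1)=y\Big\}.
\]
A Lipschitz function $v$ satisfies $|Dv-P|\le\sqrt{2(V+\delta)^+}$ almost everywhere if and only if
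\begin{equation}\label{domin}
v(x)\le v(y)+\rho_\delta(x,y)-P\cdot(y-x)\qquad\hbox{for all $x,y$.}
\end{equation}

\begin{lemma}\label{stability}
There is $C$ such that, for all small $\delta>0$ and all $x,y,\omega$,
\[
|x-y|/C-C\le\rho_{-\delta}(x,y)\le\rho_\delta(x,y)\le(1+C\delta^{1/4})\rho_{-\delta}(x,y)+C .
\]
\end{lemma}

\begin{proof}
Let $Z:=\Z^d-\omega_1$. Then $V\ge\dist(\cdot,Z)^2/C$. So $V-\delta$ is bounded below by a positive constant outside the balls of radius $1/4$ centered in $Z$. These balls are at mutual distance at least $1/2$. This gives the first inequality. It also shows that a curve of $\rho_{-\delta}$-length $l$ meets at most $C(1+l)$ of them.

Outside the smaller balls of radius $C\delta^{1/4}$ centered in $Z$, we have $V\ge\sqrt\delta$, and therefore $\sqrt{V+\delta}\le(1+C\sqrt\delta)\sqrt{V-\delta}$. Follow a curve of $\rho_{-\delta}$-length $l$. Each time it reaches one of the smaller balls, replace by a chord the arc up to its last visit to that ball. The new curve has $\rho_\delta$-length at most $(1+C\sqrt\delta)l+C\delta^{1/4}(1+l)$.
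\end{proof}

\begin{lemma}\label{norm}
There is a norm $N$ such that $\rho_0(x,x+y)=N(y)+o(|y|)$ as $|y|\to\infty$, uniformly in $x$ and $\omega$.
\end{lemma}

\begin{proof}
By stationarity we may take $x=0$. For fixed $y$, the subadditive ergodic theorem shows that $\rho_0(0,jy)/j$ converges for almost every $\omega$ as $j\to\infty$. Since $\rho_0$ is Lipschitz, the limit is invariant under the whole action, hence it is a constant $N(y)$.

If $\omega'$ is close to $\omega$, the two potentials differ by at most $\delta$ on $\R^d$. The distance $\rho_0$ for $\omega'$ then lies between the pseudodistances $\rho_{-\delta}$ and $\rho_\delta$ for $\omega$. By Lemma \ref{stability} and the compactness of $\T^n$, the convergence is uniform in $\omega$. The Lipschitz bound makes it uniform in the direction of $y$. The function $N$ is even, homogeneous and subadditive, and it is positive away from $0$ by Lemma \ref{stability}.
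\end{proof}

Assume now \eqref{Sigma}. By the two lemmas, for every $\eta\in(0,1)$ there are $\delta>0$ and $C_\eta$ such that
\begin{equation}\label{twosided}
(1-\eta)\Sigma(y-x)-C_\eta\le\rho_{\pm\delta}(x,y)-P\cdot(y-x)\le(1+\eta)\Sigma(y-x)+C_\eta .
\end{equation}
Since $n>d$, the orbit of $0$ in $\T^n$ has measure zero. Hence $V>0$ on $\R^d$ for almost every $\omega$. For such $\omega$, a solution $v$ of \eqref{crit} is given in each ball by the representation formula for the eikonal equation \cite{BCD}:
\[
v(0)=\min_{|y|=R}\big\{v(y)+\rho_0(0,y)-P\cdot y\big\}.
\]
Letting $R\to\infty$, we see that
\begin{equation}\label{nosub}
\hbox{no solution of \eqref{crit} satisfies $v(y)=o(|y|)$ as $|y|\to\infty$.}
\end{equation}

\subsection{Asymptotic analysis}

\begin{prop}\label{minformula}
Assume \eqref{Sigma} and $V>0$ on $\R^d$. Then $u^\lambda(0)=(1+o(1))M_\lambda$, where
\[
M_\lambda:=\min_{y\in\R^d}\Big\{\Sigma(y)+\frac{V(y)}\lambda\Big\}.
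\]
Moreover, $M_\lambda\to+\infty$ and $\lambda M_\lambda\to0$.
\end{prop}

\begin{proof}
The last two limits hold because $\Sigma$ is coercive, $V>0$ and $\inf V=0$. Fix $\eta\in(0,1)$, take $\delta$ as in \eqref{twosided}, and set
\[
v(x):=\inf_y\Big\{\rho_{-\delta}(x,y)-P\cdot(y-x)+\frac{V(y)}\lambda\Big\}.
\]
Then $-C_\eta\le v\le V/\lambda$, and $\frac12|Dv-P|^2\le(V-\delta)^+$ almost everywhere by \eqref{domin}. The action is minimal, so the set $\{V\le\delta/2\}$ is within bounded distance of every point. Thus $\lambda v\le\delta$ for small $\lambda$. It follows that
\[
\lambda v+\tfrac12|Dv-P|^2-V\le\min\{V,\delta\}+(V-\delta)^+-V=0 .
\]
By comparison $u^\lambda\ge v$, and \eqref{twosided} gives $u^\lambda(0)\ge(1-\eta)M_\lambda-C_\eta$.

We have also shown that $u^\lambda\ge-C_\eta$. For small $\lambda$, the equation therefore gives $\frac12|Du^\lambda-P|^2\le V+\delta$. By \eqref{domin} and \eqref{obstacle},
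\[
u^\lambda(0)\le\rho_\delta(0,y)-P\cdot y+\frac{V(y)}\lambda\qquad\hbox{for all $y$.}
\]
Hence $u^\lambda(0)\le(1+\eta)M_\lambda+C_\eta$. Since $M_\lambda\to+\infty$ and $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $\Lambda=\Lambda_{\beta,\omega}$, and let $M'_\lambda$ be the minimum of $\Sigma(t)+Q(\zeta)/\lambda$ over $(t,\zeta)\in\Lambda$. A minimizer $y$ for $M_\lambda$ satisfies $V(y)\le\lambda M_\lambda\to0$. Since $\Sigma$ is Lipschitz, (L1) gives $M_\lambda'\le(1+o(1))M_\lambda$. In particular $\lambda M'_\lambda\to0$, and (L2) gives the opposite inequality in the same way.

The value of $\gamma$ is such that $(t,\zeta)\mapsto(\lambda^\gamma t,\lambda^{(\gamma-1)/2}\zeta)$ preserves volume. This map is $a_\theta$, with $\theta=\gamma d|\log\lambda|$. By Proposition \ref{minformula} and homogeneity,
\[
\lambda^\gamma u^\lambda(0)=(1+o(1))\,\lambda^\gamma M_\lambda'=(1+o(1))\,\Phi(a_{\gamma d|\log\lambda|}\Lambda).
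\]
The function $\Phi$ is continuous on $X$. It vanishes at lattices containing the origin, and it is large at affine lattices which miss a large ball centered at the origin. Lemma \ref{equi} gives the logarithmic distribution and the values of the lower and upper limits.

Finally, the set of $\omega$ for which $u^\lambda-u^\lambda(0)$ converges locally uniformly is invariant. Suppose that it has full measure, and call $v$ the limit. Since $\lambda u^\lambda(0)\to0$, the function $v$ solves \eqref{crit}. It is Lipschitz and has stationary increments, whose mean is zero by bounded convergence. By the ergodic theorem, $v(y)=o(|y|)$ almost surely; see \cite{LS,DS11}. This contradicts \eqref{nosub}, so the set has measure zero.
\end{proof}

\appendix
\section{}

In case (b) of Theorem \ref{T3}, the cluster points of $u^\lambda$ differ by constants. We show here that, in dimension $d\ge2$, a bounded family $u^\lambda$ may diverge even modulo constants, for a potential which is a trigonometric polynomial.

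Take $n=3$, a trigonometric polynomial $U\in\U$ with $\Delta>0$, and $\beta,\omega$ for which Theorem \ref{T3}(b) holds. Write $P=P^*$ and $V_1(x_1):=U(\omega+x_1\alpha)$, and let $v^\lambda$ be the corresponding discounted solutions on $\R$. Let $\vartheta(x_2):=\cos^2(\pi x_2)$, and choose $M\ge\frac{\pi^2}2\sup_\lambda\|v^\lambda\|_\infty^2$. On $\R^2$, define
\[
V(x):=\vartheta(x_2)V_1(x_1)+(1-\vartheta(x_2))\frac{P^2}2+M\sin^2(2\pi x_2),
\]
and let $u^\lambda$ be the bounded solution of $\lambda u+\frac12|Du-Pe_1|^2-V=0$.

Put $\underline u(x):=\vartheta(x_2)v^\lambda(x_1)$. By convexity,
\[
\tfrac12|D\underline u-Pe_1|^2\le\vartheta\,\tfrac12\big((v^\lambda)'-P\big)^2+(1-\vartheta)\frac{P^2}2+\frac{\pi^2}2(v^\lambda)^2\sin^2(2\pi x_2)
\]
almost everywhere. Hence $\underline u$ is a subsolution, and $u^\lambda\ge\underline u$. On the other hand, we may restrict the infimum in \eqref{control} to curves contained in the line $x_2=0$, or in the line $x_2=1/2$. This gives the opposite inequality on these two lines. Therefore
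\[
u^\lambda(x_1,0)=v^\lambda(x_1),\qquad u^\lambda(x_1,1/2)=0 .
\]
The functions $u^\lambda$ are equi-Lipschitz and periodic in $x_2$, so they are uniformly bounded. Their cluster points are bounded solutions of the critical equation. However, the difference $u^\lambda(0,0)-u^\lambda(0,1/2)=v^\lambda(0)$ has no limit. Adding variables on which nothing depends gives the example in every dimension $d\ge2$.

Let us also note that case (II) of Theorem \ref{T2} does not extend to $d\ge2$. For $P_2\ne0$, consider
\[
H(x,p)=\tfrac12|p-(P,P_2)|^2-V_1(x_1),\qquad c=P_2^2/2>0=c_f .
\]
Condition \eqref{B} holds, and the discounted solutions are the functions $v^\lambda(x_1)$, which do not converge.

\end{document}
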